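\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Scattering below the energy space under partial confinement]{On scattering at every subcritical regularity for the two-dimensional quintic Schr\"odinger equation under partial harmonic confinement}
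\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness and scattering for the defocusing equation
\[
i\partial_tu+(\partial_x^2+\partial_y^2)u-y^2u=|u|^4u,\qquad (t,x,y)\in\R\times\R\times\R,
\]
for all data in the weighted Sobolev space $\Sigma^s$ and every $s>\frac12$. This is the whole range above the scaling exponent. Ma, Song, Zhang, Zhao and Zheng proved the case $s=1$. At fixed mass, our space-time bounds are polynomial in the size of the data. The main tool is a smoothing estimate for waves trapped by the potential which is uniform in time.

In the second part we prove that the associated dispersive continuous resonant (DCR) system scatters for all data in $L^2(\R^2)$, with no regularity or decay in the confined variable.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $H_y=-\partial_y^2+y^2$, $H=-\partial_x^2+H_y$ and $F(u)=|u|^4u$. This paper concerns the Cauchy problem
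\begin{equation}\label{NLS}\tag{PHNLS}
i\partial_tu=Hu+F(u),\qquad u(0)=u_0,
\end{equation}
for $u:\R\times\R^2\to\mathbb C$. It models a repulsive condensate which is trapped in the $y$ direction and free in the $x$ direction. Two quantities are conserved:
\begin{align*}
\text{Mass: }&M(u)=\int_{\R^2}|u|^2,&
\text{Energy: }&E(u)=\int_{\R^2}\tfrac12|\nabla u|^2+\tfrac12y^2|u|^2+\tfrac16|u|^6.
\end{align*}
At small scales the potential is invisible and the equation is $\dot H^{1/2}$-critical. At large scales only the $x$ direction disperses and the equation is mass-critical.

\subsection{Earlier work on \eqref{NLS} and related models}
Antonelli, Carles and Drumond Silva \cite{ACS} proved scattering under partial harmonic confinement for powers strictly between the mass-critical and energy-critical ones. For the focusing problem see \cite{AC,LMSZ}. At the mass-critical endpoint, Cheng, Guo, Guo, Liao and Shen \cite{CGGLS} treated the cubic equation on $\R^3$. The closest work to ours is that of Ma, Song, Zhang, Zhao and Zheng \cite{MSZZZ}, who proved that all solutions of \eqref{NLS} with finite mass and energy scatter. Like the waveguide results \cite{HP,CGZ}, these papers approximate large-scale profiles by a resonant system. They solve that system, with one transverse derivative, by Dodson's method \cite{D1}. We know of no large-data scattering result for \eqref{NLS} below the energy space.

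More is known without the potential. For the quintic equation on $\R^2$, Colliander, Grillakis and Tzirakis \cite{CGT} obtained scattering in $H^s$, $s>\frac45$, by the $I$-method \cite{CKSTT}, and Dodson \cite{D2} reached $s>\frac12$ for radial data. Su and Zhao \cite{SZ} reached $s>\frac12$ for general data for the cubic equation on $\R^3$. Wang \cite{W2} then did so for the quintic equation on $\R^2$, building on his new proof \cite{W1} of the planar mass-critical theorem. The endpoint $s=\frac12$ is known for the radial cubic equation on $\R^3$ \cite{CSSWZ}.

\subsection{Main results}
Put $U(t)=e^{-itH}$, $U_y(t)=e^{-itH_y}$ and $S(t)=e^{it\partial_x^2}$. Let $\Sigma^s$ be the domain of $H^{s/2}$. By \cite{DG},
\[
\|f\|_{\Sigma^s}=\|H^{s/2}f\|_{L^2}\sim\|f\|_{H^s(\R^2)}+\||y|^sf\|_{L^2},
\]
and $\Sigma^1$ is the energy space.

\begin{theorem}\label{Thm1}
Let $s>\frac12$, and let $u_0\in\Sigma^s$ have mass at most $M$. Then \eqref{NLS} has a unique global solution $u\in C(\R;\Sigma^s)\cap L^4_{t,\rm loc}L^\infty_{x,y}$. It satisfies
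\begin{equation}\label{poly}
\|u\|_{L^4_tL^\infty_{x,y}(\R\times\R^2)}\le C(M,s)\,(1+\|u_0\|_{\Sigma^s})^{C(s)},
\end{equation}
and there are $u_\pm\in\Sigma^s$ with $\|u(t)-U(t)u_\pm\|_{\Sigma^s}\to0$ as $t\to\pm\infty$. The solution map is Lipschitz from bounded subsets of $\Sigma^s$ to $L^\infty(\R;\Sigma^s)$. If $s\ge1$, then moreover
\begin{equation}\label{linE}
\int_\R\int_{\R^2}|u|^6\le C(M)\,(1+E(u_0)).
\end{equation}
\end{theorem}

Let $\cH=L^2(\R_y)$. For $f\in\cH$ define
\[
\cF(f)=\frac1\pi\int_0^\pi U_y(-\theta)F(U_y(\theta)f)\,d\theta,\qquad
\cP(f)=\frac1{6\pi}\int_0^\pi\|U_y(\theta)f\|_{L^6_y}^6\,d\theta .
\]
Expanding in Hermite functions shows that the resonant system of \cite{MSZZZ} is
\begin{equation}\label{DCR}\tag{DCR}
i\partial_tv+\partial_x^2v=\cF(v),\qquad v(0)=\phi,\qquad v:\R\times\R\to\cH .
\end{equation}

\begin{theorem}\label{Thm2}
For every $\phi\in L^2(\R^2)$, \eqref{DCR} has a unique global solution $v\in C(\R;L^2(\R^2))\cap L^6_{t,x}(\R^2;\cH)$. There are $v_\pm\in L^2(\R^2)$ with $\|v(t)-S(t)v_\pm\|_{L^2}\to0$ as $t\to\pm\infty$.
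\end{theorem}

\begin{remark}
The main theorem of \cite{MSZZZ} is the case $s=1$ of Theorem \ref{Thm1}, without the bounds \eqref{poly} and \eqref{linE}. Theorem \ref{Thm2} is proved there under the extra hypothesis $H_y^{1/2}\phi\in L^2$. We use neither result.
\end{remark}

\begin{remark}
The exponent $\frac12$ is dictated by scaling, and the equation without potential is ill-posed in $H^s$ for $0<s<\frac12$ \cite{CCT}. We do not reach the endpoint $s=\frac12$, since the proof uses a power gain $N^{1-2s}$. To our knowledge the endpoint is open for general data even without the potential.
\end{remark}

\subsection{Outline of the proof}
We propagate the energy of the part of $u$ at frequency at most $N$. It has size $\cE=N^{2-2s}\ll N$. As in \cite{SZ,W2}, the low-frequency energy density moves slowly, so a wave of frequency $k\gg\cE$ which crosses it interacts with it only by an amount $\cE/k$. The induction on frequency that exploits this also has precedents in \cite{D1,SZ}.

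The potential creates a new difficulty. A wave of frequency $k$ may have zero velocity in $x$. It then returns every half period and crosses the bulk of the solution infinitely often. In Proposition \ref{smooth} we sum all the crossings by a $TT^*$ argument which uses the dispersion in $x$. The total is essentially $k^{-1}(\cE+\cE^{1/2}\|u\|_{L^6_{t,x,y}}^3)$. To cover every $s>\frac12$ we therefore need a bound for $\|u\|_{L^6}^6$ which is linear in $\cE$.

This bound follows from the interaction Morawetz estimate and the inequality
\[
\|u\|_{L^6_{t,x,y}}^6\le C(M)\big(1+\|u\|_{L^9_tL^6_{x,y}}^9\big),
\]
which we prove by a profile decomposition in the $x$ variable alone. Only the mass is bounded there, and this is why Theorem \ref{Thm2} is needed in $L^2$.

The proof of Theorem \ref{Thm2} follows the plan of \cite{W1}: a truncated energy, a truncated Morawetz estimate, a comparison of two nearby frequency cutoffs, and the pseudoconformal transform. The estimates for the quintic, infinite-dimensional system are proved below.

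\subsection{Organization of the paper}
Sections \ref{sec:pre} and \ref{sec:local} contain preliminaries and the local theory. In Section \ref{sec:profile} we prove the $L^6$ inequality, assuming a uniform version of Theorem \ref{Thm2}. Section \ref{sec:smooth} contains the smoothing estimate, and Section \ref{sec:long} completes the proof of Theorem \ref{Thm1}. Section \ref{sec:DCR} treats \eqref{DCR}.

\section{Preliminaries}\label{sec:pre}
We write $\bx=(x,y)$. Norms at a fixed time are denoted $\|\cdot\|_p$, and space-time norms $L^qL^r$ and $L^p=L^pL^p$. An exponent $A$ can be taken arbitrarily large. Fix a smooth nonincreasing $\varphi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\subsection{Vector-valued functions on the line}
The one-dimensional Strichartz estimates for $S(t)$ hold for $\cH$-valued functions. Fourier multipliers of bounded variation are bounded on $L^p(\R;\cH)$ for $1<p<\infty$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. In this subsection $|\cdot|$ and $\la\cdot,\cdot\ra$ refer to $\cH$. For $z=z(t,x)\in\cH$ put
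\[
\rho=|z|^2,\qquad p=\im\la\partial_xz,z\ra,\qquad
\Theta^2=\rho|\partial_xz|^2-p^2=\rho\min_{\alpha\in\R}|\partial_xz-i\alpha z|^2 .
\]

\begin{lemma}[Interaction Morawetz identity, cf.\ \cite{PV,CGT}]\label{Mor}
If $i\partial_tz+\partial_x^2z=\cF(z)+R$, then $\mathcal I=\int(\sgn*\rho)\,p\,dx$ satisfies
\begin{align*}
\mathcal I'={}&\int4\Theta^2+|\partial_x\rho|^2+8\rho\,\cP(z)\\
&+2\int(\sgn*\rho)\re\la R,\partial_xz\ra+\rho\re\la R,z\ra-(\sgn*p)\im\la R,z\ra .
\end{align*}
The same holds for solutions of \eqref{NLS}, with $R=0$ and $\frac16\|u\|_{L^6_y}^6$ in place of $\cP$.
\end{lemma}
\begin{proof}
Use $\partial_t\rho+2\partial_xp=2\im\la R,z\ra$ and
\[
\partial_tp+\partial_x\big(2|\partial_xz|^2-\tfrac12\partial_x^2\rho+4\cP(z)\big)=2\re\la R,\partial_xz\ra-\partial_x\re\la R,z\ra .
\]
In \eqref{NLS}, the self-adjoint operator $H_y$ contributes to neither law.
\end{proof}

A \emph{density} is a function $\sigma\ge0$ given together with an equation $\partial_t\sigma+\dv j=r$. We set $[\sigma]=\|\sigma\|_{L^\infty L^1}+\|r\|_{L^1}$.

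Fix a real even Schwartz function $\psi$ with $\|\psi\|_2=1$, $\psi(0)\ne0$ and spectrum in $[-\frac12,\frac12]$. Put $\phi_\Delta(x)=\Delta\psi(\Delta x)^2$. If $z$ has spectrum in $[b_1,b_2]$, Plancherel's theorem for $\psi(\Delta(\cdot-x))z$ gives
\begin{equation}\label{speed}
(b_1-\Delta/2)\,\phi_\Delta*\rho\le\phi_\Delta*p\le(b_2+\Delta/2)\,\phi_\Delta*\rho .
\end{equation}

\begin{lemma}[Transversality in $x$]\label{Tx}
Let $\sigma$ be a density on $J\times\R$ with $|j|\le2b\sigma$. Let $(i\partial_t+\partial_x^2)f=G$, where $f$ has spectrum in $[b+\Delta,\infty)$ or in $(-\infty,-b-\Delta]$. Then
\[
\int_J\!\int(\phi_\Delta*\sigma)|f|^2\les\Delta^{-1}[\sigma]\Big(\|f\|_{L^\infty L^2}^2+\int_J\!\int|f||G|\Big).
\]
\end{lemma}
\begin{proof}
By reflection we consider the first case. By \eqref{speed}, $\sigma_f=\phi_\Delta*|f|^2$ is a density with current $j_f\ge(2b+\Delta)\sigma_f$. Its source has $L^1$ norm at most $2\iint|f||G|$. Up to the two source terms, the derivative of $\iint_{x'<x}\sigma_f(x)\sigma(x')$ is $\int j_f\sigma-\sigma_fj\ge\Delta\int\sigma_f\sigma$. Integrate in time.
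\end{proof}

\subsection{The harmonic oscillator and associated spaces}
Let $P_{\le n}=\varphi(\sqrt H/n)$, $P_{>n}=1-P_{\le n}$ and $P_n=P_{\le n}-P_{\le n/2}$. For $\beta\in C_c^\infty(\R)$ and $n\ge1$,
\begin{equation}\label{kernel}
\text{the kernel of }y^a\partial^\alpha\beta(H/n^2)\text{ is }O\big(n^{2+a+|\alpha|}\la n(\bx-\bx')\ra^{-A}\big).
\end{equation}
For $a=\alpha=0$ this is the standard consequence of the Gaussian heat kernel bound \cite{He}. The general case follows by factoring out $e^{-H/n^2}$ and using Mehler's formula. The one-dimensional analogue holds for $H_y$.

Suppose that $|\partial^\alpha g|\les_\alpha n^{|\alpha|}$ for all $\alpha$, and that each $f_i$ or its conjugate has the form $n^{-a-|\alpha|}y^a\partial^\alpha P_{\le n}\tilde f_i$. Applying a large power of $H$ and \eqref{kernel}, we get
\begin{equation}\label{product}
\|P_{>m}(gf_1\cdots f_q)\|_2\les(n/m)^A\|\tilde f_1\|_2\prod_{i\ge2}\|\tilde f_i\|_\infty .
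\end{equation}
We also use $\|fg\|_{\Sigma^s}\les\|f\|_\infty\|g\|_{\Sigma^s}+\|f\|_{\Sigma^s}\|g\|_\infty$, and its analogue for the domain $\cH^s$ of $H_y^{s/2}$.

\begin{lemma}[Transversality in $y$]\label{Ty}
There is $c>0$ with the following property. Let $ck\ge1$ and $|I|\les1$, and let $\sigma$ be a density on $I\times\R_y$ with $|j|+|\partial_y\sigma|\le ck\sigma$. If $g$ lies in the spectral subspace $k^2/16\le H_y\le8k^2$, then
\[
\int_I\int_{|y|\le ck}\sigma\,|U_y(t)g|^2\les k^{-1}[\sigma]\,\|g\|_2^2 .
\]
\end{lemma}
\begin{proof}
Let $L=ck$ and $\tilde\sigma=\varphi(|y|/L)^2\sigma$. This is a density with $[\tilde\sigma]\les[\sigma]$, current at most $L\tilde\sigma$, and $|\partial_y\tilde\sigma|\le L\tilde\sigma+C(\tilde\sigma\sigma)^{1/2}$. Let $\kappa$ be the supremum of $\iint\tilde\sigma|h|^2$ over all $h=U_y(t)g$ as above with $\|g\|_2=1$. For such $h$ we have $\|\partial_yh\|_2+\|yh\|_2+\|h\|_\infty^2\les k$, so $\kappa$ is finite. Also
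\[
\partial_t\im(\bar h\partial_yh)+\partial_y\big(2|\partial_yh|^2-\tfrac12\partial_y^2|h|^2\big)=-2y|h|^2 .
\]
Multiply by $\int_{-\infty}^y\tilde\sigma$, integrate, and use Cauchy--Schwarz. This gives
\[
\iint\tilde\sigma|\partial_yh|^2\les k[\sigma]+L^2\kappa .
\]
The same bound holds for $h_1=k^2H_y^{-1}h$. Hence
\[
k^2\iint\tilde\sigma|h|^2=\re\iint\tilde\sigma\,\partial_y\bar h\,\partial_yh_1+\partial_y\tilde\sigma\,\bar h\,\partial_yh_1+y^2\tilde\sigma\,\bar hh_1\les k[\sigma]+L^2\kappa .
\]
Take the supremum over $h$ and choose $c$ small.
\end{proof}

\section{Local well-posedness and scattering criterion}\label{sec:local}
For $2\le r\le\infty$, Mehler's formula gives
\begin{equation}\label{disp}
\|U_y(t)\|_{r'\to r}\les|\sin2t|^{\frac1r-\frac12},\qquad\|U(t)\|_{r'\to r}\les|t\sin2t|^{\frac1r-\frac12}.
\end{equation}
In particular $\|U_y(t)f\|_{L^6([0,\pi]\times\R)}\les\|f\|_\cH$. The Hardy--Littlewood--Sobolev (HLS) inequality, applied on an interval and then on $\Z$, shows that
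\begin{equation}\label{HLS}
\text{convolution with }(\la t\ra|\sin2t|)^{-2/q}\text{ maps }L^{q'}(\R)\text{ to }L^q(\R),\qquad2<q<\infty .
\end{equation}
We split the Duhamel integral into
\[
\cD_0G=\int_{t-1}^tU(t-t')G(t')\,dt',\qquad\cD_1G=\int_{-\infty}^{t-1}U(t-t')G(t')\,dt' .
\]
From \eqref{disp}, \eqref{HLS} and $TT^*$ we get the bounded maps
\begin{equation}\label{Str}
\cD_0:L^{3/2}L^{6/5}\to L^3L^6,\qquad\cD_1:L^{6/5}\to L^6,\qquad U(t):L^2(\R^2)\to L^{8/3}L^8+L^{16/3}L^8 .
\end{equation}

\begin{lemma}[Local theory]\label{lwp}
For $s>\frac12$, \eqref{NLS} is locally well-posed in $C_t\Sigma^s\cap L^4L^\infty$. Consider solutions with $\|u\|_{L^4L^\infty(J)}\le B$, and let $t_0\in J$. Then $\|u\|_{L^\infty\Sigma^s}\les_B\|u(t_0)\|_{\Sigma^s}$, and $U(-t)u(t)$ has limits in $\Sigma^s$ at the ends of $J$. On bounded sets of such data, the solution map into $L^\infty\Sigma^s\cap L^4L^\infty$ is Lipschitz.
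\end{lemma}
\begin{proof}
Since $\cH^s\subset L^\infty_y$, the one-dimensional Strichartz estimate gives $\|U(t)f\|_{L^4L^\infty}\les\|f\|_{\Sigma^s}$. Also $\|F(u)\|_{\Sigma^s}\les\|u\|_\infty^4\|u\|_{\Sigma^s}$, with the corresponding bound for differences. All the claims follow by estimating $F(u)$ in $L^1\Sigma^s$ on intervals where the $L^4L^\infty$ norm is small.
\end{proof}

\begin{proposition}[Scattering criterion]\label{crit}
Let $s>\frac12$ and $B\ge2$. If a solution satisfies $\|u\|_{L^\infty\Sigma^s(J)}+\|u\|_{L^6(J)}\le B$, then $\|u\|_{L^4L^\infty(J)}\le B^{C(s)}$.
\end{proposition}
\begin{proof}
There is $\theta>0$ with $\|f\|_{L^\infty_y}\les\|f\|_{L^6_y}^\theta\|f\|_{\cH^s}^{1-\theta}$. On a subinterval where $\|u\|_{L^6}\le\eta$, the norm $Y$ of $u$ in $L^6_{t,x}\cH^s\cap L^4_tL^\infty_x\cH^s$ therefore satisfies $Y\les B+\eta^{4\theta}Y^{5-4\theta}$. If $\eta=B^{-C}$, continuity gives $Y\les B$. At most $1+(B/\eta)^6$ subintervals are needed.
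\end{proof}

We call a solution \emph{smooth} if its data lie in every $\Sigma^s$. Smooth solutions are global, by conservation of energy and Proposition \ref{crit} with $s=1$.

\section{Profile decomposition and the $L^6$ inequality}\label{sec:profile}
\begin{theorem}\label{L6}
Every smooth solution of \eqref{NLS} with mass at most $M$ satisfies, on every interval $J$,
\[
\|u\|_{L^6(J)}^6\le C(M)\big(1+\|u\|_{L^9L^6(J)}^9\big).
\]
\end{theorem}

We have no compactness in $y$, so our profiles are sequences of the following kind.

\begin{definition}
A bounded sequence in $L^p(\R^d;\cH)$ is \emph{tight} if, for every $\eps>0$, it lies within distance $\eps$ of $\mathsf E\otimes\cH$ for some finite-dimensional space $\mathsf E\subset L^p(\R^d)$.
\end{definition}

One may take $\mathsf E$ inside any dense subspace. The following uniform version of Theorem \ref{Thm2} is proved in Section \ref{sec:DCR}.

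\begin{proposition}\label{tight}
Let $\phi_n$ be tight in $L^2(\R;\cH)$ and let $\tau_n\in\R$. The solutions $v_n$ of \eqref{DCR} with $v_n(\tau_n)=S(\tau_n)\phi_n$ exist on $[\tau_n,\infty)$. Extended by zero, they are tight in $L^6(\R^2;\cH)$. If $\|\phi_n\|_2$ is small, then $\|v_n\|_{L^6(\R^2;\cH)}\les\|\phi_n\|_2$.
\end{proposition}

\subsection{Linear profile decomposition}
For an interval $\omega$, let $f_\omega$ be the Fourier projection of $f$ to $\xi\in\omega$. Put
\[
\nu_\delta(f)=\sup_{|\omega|\le\delta}|\omega|^{-1/2}\|S(t)f_\omega\|_{L^\infty_{t,x}\cH}.
\]
Note that $\nu_\delta(f_\omega)\le\nu_\delta(f)\le\|f\|_2$.

\begin{lemma}[Refined Strichartz estimate]\label{refined}
Let $0<\delta\le\frac1{10}$. Then $|U(t)f|\le a+b$, where
\[
\|a\|_{L^6}\les\nu_\delta(f)^{1/6}\|f\|_2^{5/6},\qquad\|b\|_{L^3L^6+L^{24/5}L^6}\le C_\delta\|f\|_2 .
\]
If the spectrum of $f$ lies in an interval of length $\delta$, one can take $b=0$.
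\end{lemma}
\begin{proof}
Let $\|f\|_2=1$ and $u_\omega=U(t)f_\omega$. Tile $\R$ by intervals of length $\delta$. Write $(U(t)f)^2=B_0+B_1$, where $B_0$ is the sum of $u_\omega u_{\omega'}$ over equal or adjacent tiles. In the situation of the last assertion we choose the tiling so that $B_1=0$.

\emph{Separated frequencies.} The function $B_1$ is the restriction to the diagonal of $(U\otimes U)(t)\Gamma$, where $\|\Gamma\|_2\le1$ and $|\xi_1-\xi_2|\ge\delta$ on the spectrum of $\Gamma$. The flow $U\otimes U$ commutes with the change of variables $(\bx_1\pm\bx_2)/\sqrt2$. So $\|B_1\|_{L^2}\le C_\delta$ will follow from
\[
\|(U(t)g)(0,0)\|_{L^2_t}\le C_\delta\|g\|_2\quad\text{for $g$ with spectrum in }|\xi|\ge\delta/2 .
\]
Expand $g$ in Hermite functions $h_j$, which satisfy $|h_j(0)|^2\les\la j\ra^{-1/2}$. By Plancherel's theorem in $t$ and Cauchy--Schwarz, the square of the best constant is at most a multiple of
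\[
\sup_\tau\sum_{j\ge0:\ \tau-2j-1\ge\delta^2/4}\la j\ra^{-1/2}(\tau-2j-1)^{-1/2}\les\delta^{-1}.
\]
Let $b=|U(t)f|$ where $|B_1|>|B_0|$, and $b=0$ elsewhere. Then $\|b\|_{L^4}\le C_\delta$ and $\|b\|_6\le\|b\|_4^{1/3}\|U(t)f\|_8^{2/3}$. The bound for $b$ now follows from \eqref{Str}. We take $a=|2B_0|^{1/2}$.

\emph{Nearby frequencies.} As in \cite{TVV}, a Whitney decomposition gives $B_0=\sum u_\omega u_{\omega'}$. The sum is over non-adjacent dyadic subintervals of the tiles which have equal length and adjacent parents. In $(t,x)$, the Fourier transform of $u_\omega u_{\omega'}$ is supported where
\[
\xi\in\omega+\omega',\qquad-\tau-\xi^2/2\in[\tfrac12|\omega|^2,8|\omega|^2]+2\Z .
\]
These sets have smooth cutoffs, periodic in $\tau$, which have bounded overlap and are Fourier transforms of measures of bounded mass. Interpolation between $L^2$ and $L^\infty$ gives
\[
\|B_0\|_{L^3}^{3/2}\les\sum\|u_\omega u_{\omega'}\|_{L^3}^{3/2}.
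\]

To estimate one term, use a Galilean transform to put $\omega,\omega'$ in $[-1,1]$. Then $v_\omega=S(t)f_\omega$ is reproduced by convolution in $(t,x)$ with a fixed Schwartz function. By Minkowski's inequality and the $L^6$ estimate for $U_y$,
\[
\|u_\omega(\cdot,x,\cdot)\|_{L^6([t,t+1]\times\R)}\les(\Psi*\|v_\omega\|_\cH)(t,x)
\]
for a fixed $\Psi\in L^1(\R^2)$. Let $c_\omega=|\omega|^{-1/10}\|\hat f\|_{L^{5/3}(\omega;\cH)}$. The Hausdorff--Young inequality for $v_\omega\otimes v_{\omega'}$ bounds $\|v_\omega\|_\cH\|v_{\omega'}\|_\cH$ in $L^{5/2}_{t,x}$ by $C|\omega|^{-1/5}c_\omega c_{\omega'}$. The same product is at most $|\omega|\nu_\delta(f)^2$ pointwise. Both bounds survive translation of either factor, so
\[
\|u_\omega u_{\omega'}\|_{L^3}\les(c_\omega c_{\omega'})^{5/6}\nu_\delta(f)^{1/3}.
\]
Finally $\sum c_\omega^{5/2}\les\|f\|_2^{5/2}$, the sum being over all dyadic intervals. This is the embedding $L^2\subset X_{5/3,5/2}$ of \cite{BV}, applied to $\|\hat f\|_\cH$. Hence $\|B_0\|_{L^3}\les\nu_\delta(f)^{1/3}$.
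\end{proof}

A \emph{frame} is a sequence $(\lambda_n,\xi_n,t_n,x_n)$ with $\lambda_n\to\infty$. To it we attach
\[
T_nv=\lambda_n^{-1/2}e^{i(x\xi_n-t\xi_n^2)}U_y(t)v(\tau,X),\qquad\tau=\frac{t-t_n}{\lambda_n^2},\quad X=\frac{x-x_n-2t\xi_n}{\lambda_n},
\]
and the unitary $g_n$ defined by $U(t)g_n\phi=T_n(S(\cdot)\phi)$. It acts only on the $x$ variable. Two frames are \emph{orthogonal} if $g_n^{-1}g_n'\to0$ weakly on $L^2(\R)$. As usual \cite{CK,BV}, this means that their relative parameters leave every compact set. Otherwise a subsequence of $g_n^{-1}g_n'$ converges strongly. For a sequence $r=(r_n)$ put $\nu(r)=\lim_{\delta\to0}\limsup_n\nu_\delta(r_n)$.

\begin{lemma}\label{profile}
Let $\|f_n\|_2^2\le M$. Along a subsequence there are pairwise orthogonal frames and tight sequences $\phi_n^j$, possibly zero, with spectrum in $[-\lambda_n^j,\lambda_n^j]$, such that
\[
f_n=\sum_{j\le L}g_n^j\phi_n^j+r_n^L,\qquad\sum_j\lim_n\|\phi_n^j\|_2^2\le M,\qquad\lim_{L\to\infty}\nu(r^L)=0 .
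\]
\end{lemma}
\begin{proof}
Fix an orthonormal basis $(e_a)$ of $L^2(\R)$ consisting of functions with compact spectrum. Suppose a remainder $r$ has $\nu(r)>0$. By definition of $\nu$, there are a subsequence and a frame for which the $L^2_x$ pairing of $g_n^{-1}r_n$ with $\check1_{[0,1]}$ has $\cH$ norm $\gtrsim\nu(r)$. Let $c_{a,n}=\la g_n^{-1}r_n,e_a\ra_{L^2_x}\in\cH$. We may assume that $\|c_{a,n}\|_\cH\to c_a$ for every $a$, and then $\sum c_a^2\gtrsim\nu(r)^2$.

Put $\phi_n=\sum_{a\le a_n}e_ac_{a,n}$. If $a_n\to\infty$ slowly enough, then $\|\phi_n\|_2^2\to\sum c_a^2$, the sequence is tight, and it has the required spectrum. The new remainder $r_n'=r_n-g_n\phi_n$ is orthogonal to $g_n\phi_n$. It is also \emph{null} in this frame, meaning that $\|\la g_n^{-1}r_n',e\ra_{L^2_x}\|_\cH\to0$ for all $e\in L^2(\R)$.

A tight profile is null in every frame orthogonal to its own. By induction, each remainder is null in all earlier frames, and so the next frame is orthogonal to them. We conclude by iteration and a diagonal argument.
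\end{proof}

\subsection{Nonlinear profiles}
Fix one frame and its profile $\phi_n$. Let $v_n$ be given by Proposition \ref{tight} with $\tau_n=-t_n/\lambda_n^2$. Let $\mathbb E_n$ denote averaging in $\tau$ over the intervals which correspond to the periods $t\in[\pi a,\pi(a+1))$. The $L^6$ estimate for $U_y$ shows that $T_n\mathbb E_n:L^6(\R^2;\cH)\to L^6$ is uniformly bounded. We define $w_n=T_n\mathbb E_nv_n$.

By tightness, $v_n$ can be approximated uniformly in $n$ by finite sums
\begin{equation}\label{simple}
\psi_n=\sum_a\chi_a(\tau,X)\,c_{a,n},\qquad\chi_a\in C_c^\infty(\R^2),\quad\sup_n\|c_{a,n}\|_\cH<\infty .
\end{equation}
For these, $T_n\mathbb E_n\psi_n-T_n\psi_n\to0$ in $L^6$.

\begin{lemma}\label{approx}
We have $w_n=U(t)g_n\phi_n-i\cD_1F(w_n)+o(1)$ in $L^6(t\ge0)$. If $w_n'$ belongs to an orthogonal frame, then $\|w_nw_n'\|_{L^3}\to0$.
\end{lemma}
\begin{proof}
Apply $T_n\mathbb E_n$ to the equation $v_n=S(\tau)\phi_n-i\cD_S\cF(v_n)$ on $\tau\ge\tau_n$, where $\cD_SG=\int_{-\infty}^\tau S(\tau-\tau')G(\tau')\,d\tau'$. By Lemma \ref{refined}, $U(t)g_n$ is uniformly bounded into $L^6$ on functions with spectrum in $[-\lambda_n,\lambda_n]$. So for the linear term we may assume that $\phi_n=e\,c_n$ with $\hat e\in C_c^\infty$. Then $\mathbb E_n$ changes it by $O(\lambda_n^{-2})$.

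For the nonlinear term, \eqref{Str} allows us to replace $v_n$ by \eqref{simple}. By symmetry let $\xi_n=x_n=0$. Then $F(T_n\psi_n)$ is a finite sum of terms $\lambda_n^{-5/2}\chi(\tau,X)G_n(t,y)$. Here $\chi\in C_c^\infty$, $G_n$ is bounded in $L^{6/5}$ on a period, and $U_y(-t)G_n(t)$ is $\pi$-periodic. If $G_n^0$ denotes its mean, then $\cF(\psi_n)$ is the sum of the terms $\chi G_n^0$. Applying $\cD_1$ to one term gives
\[
\lambda_n^{-5/2}\int1_{t'<t-1}\,\kappa(\tau,\tau',X)\,U_y(t-t')G_n(t')\,dt',\qquad\kappa=S(\tau-\tau')\chi(\tau').
\]
On each product of two periods, replace $1_{t'<t-1}\kappa$ by the mean value of $1_{t'<t}\kappa$. The result is exactly $T_n\mathbb E_n\cD_S(\chi G_n^0)$.

It remains to bound the error. The function $\kappa$ and its first derivatives are $O(\la\tau\ra^{-1/2}\la X/\la\tau\ra\ra^{-1})$, and this envelope lies in $L^6_{\tau,X}$. Relative to the envelope, the change is $O(1)$ for at most two periods of $t'$, and $O(\lambda_n^{-2})$ for $O(\lambda_n^2)$ others. On each period we use \eqref{disp} for $U_y$ and HLS. The total error is $O(\lambda_n^{-2})$ in $L^6$.

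For the last claim we again use \eqref{simple}. By orthogonality, the two supports meet only within a time interval of length $o(\max(\lambda_n,\lambda_n')^2)$. On that interval the profile with the larger scale is $o(1)$ in $L^6$.
\end{proof}

\subsection{The proof of Theorem \ref{L6}}
After subdividing $J$, it suffices to bound $\|u\|_{L^6(J)}$ when $\|u\|_{L^9L^6(J)}$ is small in terms of $M$. If this is impossible, there are solutions $u_n$ on intervals $J_n$ starting at $0$, with mass at most $M$, such that
\[
\|u_n\|_{L^9L^6(J_n)}\to0,\qquad\|u_n\|_{L^6(J_n)}\to\infty .
\]
Apply Lemma \ref{profile} to $u_n(0)$ and put $W_n=\sum_{j\le L}w_n^j$. By Proposition \ref{tight},
\[
B^2:=1+\sum_j\limsup_n\|w_n^j\|_{L^6}^2<\infty .
\]
Lemma \ref{approx} gives $\limsup\|W_n\|_{L^6}\le B$, and $F(W_n)-\sum_jF(w_n^j)\to0$ in $L^{6/5}$. Shorten $J_n$ so that $\|u_n\|_{L^6(J_n)}=2B$, and extend $u_n$ by zero. Then $F(u_n)\to0$ in $L^{3/2}L^{6/5}$. On $J_n$, the difference $d_n=u_n-W_n$ satisfies
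\begin{equation}\label{dn}
d_n=b_n-i\cD_1\big(F(u_n)-F(W_n)\big)+o_{L^6}(1),\qquad b_n=U(t)r_n^L-i\cD_0F(u_n).
\end{equation}

We do not know that $b_n$ is small in $L^6$, so we test it against a modification of $F(d_n)$. Below, implicit constants depend on $B$ and $M$ only, and $o(1)$ refers to $n\to\infty$ with $L,\delta,\theta$ fixed. Let $I\subset J_n$ be any interval starting at $0$, and let $\Omega=\{t\in I:\|W_n(t)\|_6>\theta\}$. Since $|\Omega|\les\theta^{-6}$, we have $\|u_n\|_{L^6(\Omega)}=o(1)$. Let $\Pi^j$ be the Fourier projection to $|\xi-\xi_n^j|\le\delta/2$. By \eqref{simple}, $(1-\Pi^j)F(w_n^j)\to0$ in $L^{6/5}$. Hence
\[
G:=1_{I\setminus\Omega}F(d_n)-1_\Omega\sum_{j\le L}\Pi^jF(w_n^j)=1_IF(d_n)+o_{L^{6/5}}(1).
\]

On $I\setminus\Omega$ we have $\|d_n\|_{L^9L^6}\les\theta^{1/3}+o(1)$. So the first part of $G$ is $O(\theta^c)+o(1)$ in $L^{3/2}L^{6/5}\cap L^{24/19}L^{6/5}$, for some $c>0$. We pair it with $b_n$ using Lemma \ref{refined} and \eqref{Str}.

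For the second part, Lemma \ref{refined} gives $\|\Pi^jU(t)r_n^L\|_{L^6}\les\nu_\delta(r_n^L)^{1/6}$. Also $\|\Pi^jU(t)\|_{6/5\to6}\les|t|^{-1/3}$ for $|t|\le1$. Young's inequality then gives $\Pi^j\cD_0F(u_n)\to0$ in $L^6$. Since $\sum_j\|w_n^j\|_{L^6}^5\les1$, we obtain, uniformly in $I$,
\[
\Big|\iint b_n\bar G\Big|\les\beta:=\nu_\delta(r_n^L)^{1/6}+C_\delta\theta^c+o(1).
\]

Pairing \eqref{dn} with $G$ now yields
\[
\|d_n\|_{L^6(I)}\les\beta^{1/6}+\big\|(\|u_n\|_6^4+\|W_n\|_6^4)\|d_n\|_6\big\|_{L^{6/5}_t(I)} .
\]
Divide $J_n$ into $O(1)$ intervals on which $u_n$ and $W_n$ are small in $L^6$. Induction over these intervals gives $\|d_n\|_{L^6(J_n)}\les\beta^{1/6}$. Now choose $L$ large, then $\delta$ small, then $\theta$ small, then $n$ large. This contradicts $\|d_n\|_{L^6(J_n)}\ge B-o(1)$. \qed

\section{Frequency-localized energy and a global smoothing estimate}\label{sec:smooth}
Fix $s\in(\frac12,1)$ and put $\gamma=2s-1$. Let $\eps=\eps(s)$ be the reciprocal of a large integer, let $K$ be a large dyadic number, and set
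\[
N=K^{1/\eps},\qquad\cE=N^{2-2s}=N^{1-\gamma}.
\]
In this section and the next, constants may depend on $s$, $\eps$ and $M$. We write $X\lea Y$ for $X\les K^CY$, where the exponent $C$ depends on $s$ but not on $\eps$. Let $u$ be a smooth solution of mass at most $M$ which satisfies, on $[0,T]$, the bootstrap hypotheses
\begin{equation}\label{boot}
E(P_{\le N}u(t))\le K\cE,\qquad\|P_{>N}u(t)\|_{\Sigma^s}\le K,\qquad\|u\|_{L^6([0,T])}^6\le K\cE .
\end{equation}
Proposition \ref{crit} gives
\begin{equation}\label{crude}
\|u\|_{L^4L^\infty([0,T])}^4\le N^{C_0},\qquad C_0=C_0(s).
\end{equation}
We consider dyadic $n\in[K^{-C_1}N,N]$, where $C_1=C_1(s)$ is chosen in Section \ref{sec:long}. By \eqref{boot} and Bernstein's inequality,
\begin{equation}\label{conseq}
E(P_{\le n}u)+\|P_{\le n}u\|_\infty^2\lea\cE,\qquad\|P_{>n}u\|_{\Sigma^s}\lea1 .
\end{equation}
In particular $\|P_{\le n}u\|_\infty^2\le n$ if $\eps$ is small. For $J\subset[0,T]$ define
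\[
\cX_n(J)=N^{2s}\int_J\!\int|P_{>n}u|^2\big((P_{\le n}u)^*\big)^4+N^\gamma\int_J\|P_{>n}u\|_\infty^4,
\qquad f^*(\bx)=\sup_{\bx'}\frac{|f(\bx')|}{\la N(\bx-\bx')\ra^{10}} .
\]

\subsection{The localized conservation laws}
Let $m=Kn\le N$, and put
\[
z=P_{\le m}u,\quad R=P_{\le m}F(u)-F(z),\quad\mathcal G=Hz+F(z),\quad e=\tfrac12|\nabla z|^2+\tfrac12y^2|z|^2+\tfrac16|z|^6 .
\]
Since $i\partial_tz=\mathcal G+R$,
\begin{equation}\label{laws}
\begin{aligned}
\partial_te+\dv\im(\bar{\mathcal G}\nabla z)&=\im(R\bar{\mathcal G})+\dv\im(R\nabla\bar z),\\
\partial_t|z|^2+2\dv\im(\bar z\nabla z)&=2\im(R\bar z).
\end{aligned}
\end{equation}
We also write $\ell=P_{\le n}u$, $h=u-\ell$ and $\omega=\ell^*+\|h\|_\infty$. Then $|u|+z^*\les\omega$ and $\omega(\bx)\les\la N(\bx-\bx')\ra^{10}\omega(\bx')$. So, at the frequencies under consideration, the normalized operators in \eqref{kernel} have norm $\lea1$ on $L^2(\omega^{\pm4}d\bx)$. By \eqref{conseq},
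\begin{equation}\label{omega}
\int_J\|\omega^2h\|_2^2\,dt\lea N^{-2s}\cX_n(J).
\end{equation}

\begin{lemma}\label{flux}
Let $\zeta(z)$ be $z$, $N^{-1}\partial_xz$, $N^{-1}\partial_yz$ or $N^{-2}(Hz+F(z))$. If $|\partial_\bx^\alpha g(t,\bx)|\les_\alpha n^{|\alpha|}$ for all $\alpha$, then
\[
\int_J\Big|\int gR\,\overline{\zeta(z)}\,d\bx\Big|\,dt\lea N^{-2s}\cX_n(J)+N^{-10}.
\]
\end{lemma}
\begin{proof}
By \eqref{crude}, terms of size $N^{-A}\|u\|_\infty^4$ are negligible. By \eqref{product}, this applies to $P_{>m}F(\ell)$ in $L^2(\R^2)$. We have $z-\ell=P_{\le m}h$, $u-z=P_{>m}h$, and
\[
R+P_{>m}F(\ell)=P_{\le m}(F(u)-F(\ell))-(F(z)-F(\ell)).
\]
It follows that
\[
\|\omega^{-2}(R+P_{>m}F(\ell))\|_2+\|\omega^2(\zeta(z)-\zeta(\ell))\|_2\lea\|\omega^2h\|_2 .
\]
By \eqref{omega} we may therefore replace $\zeta(z)$ by $\zeta(\ell)$. Now write
\[
R=-P_{>m}F(u)+F'(\ell)P_{>m}u+O\big(|u-z|\,(|h|+|z-\ell|)\,\omega^3\big),
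\]
where $F'$ is the real-linear derivative. In the pairings of the first two terms, move $P_{>m}$ to the other side. They are then negligible by \eqref{product}. The last term contributes $\lea\|\omega^2h\|_2^2$, since $|\zeta(\ell)|\lea\omega$.
\end{proof}

Let $\Phi=n^2\la n\bx\ra^{-10}$ and $\tilde\Phi=n^2\la n\bx\ra^{-20}$, and set
\[
\sigma=\Phi*(e+|z|^2),\qquad\varrho=\tilde\Phi*\tilde\Phi*|z|^2 .
\]

\begin{lemma}\label{dens}
If $\cX_n(J)\le1$, the following hold on $J\times\R^2$.
\begin{enumerate}
\item[(a)] $\sigma$ is a density with $|j|+|\nabla\sigma|\les m\sigma$ and $[\sigma]\lea\cE$.
\item[(b)] $(z^*)^2\lea\varrho\lea\cE$, \ $\varrho^3+\la y\ra^2\varrho\les\sigma$, \ and $\iint\varrho^3\lea\cE$.
\item[(c)] $\partial_t\varrho+\dv j_0=\tilde\Phi*r_0$, where $|j_0|+|\nabla\varrho|\les(\varrho\sigma)^{1/2}$ and $\|r_0\|_{L^1}\lea\cE N^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
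Convolve \eqref{laws} with the kernels. The $L^1$ bounds on the sources follow by duality from Lemma \ref{flux}, with $g$ the convolution of a bounded function with $\Phi$, $n^{-1}\nabla\Phi$ or $\tilde\Phi$.

Next, $Hz=P_{\le2m}(-\dv\nabla z+y\cdot yz)$ and $|F(z)|^2\le m^2|z|^6$. So \eqref{kernel} gives $\Phi*|\mathcal G|^2\les m^2\sigma$. The bounds on $j$, $j_0$ and $\nabla\varrho$ follow by Cauchy--Schwarz.

Part (b) follows from $z=P_{\le2m}z$, $\tilde\Phi*\tilde\Phi\sim\tilde\Phi$, Jensen's inequality, \eqref{conseq} and the third hypothesis in \eqref{boot}.
\end{proof}

\subsection{The smoothing estimate}
\begin{proposition}\label{smooth}
Let $K^3n\le N$ and $\cX_n(J)\le1$. For every dyadic $k\ge K^3n$,
\[
\int_J\!\int(z^*)^4\,|U(t)P_kf|^2\les k^{-\gamma+C\eps}\|f\|_2^2 ,
\]
uniformly in the length of $J$.
\end{proposition}
\begin{proof}
In this proof $\lea$ also allows factors $k^{C\eps}$. Let $\|f\|_2=1$ and $w=U(t)P_kf$. It suffices to show that $\iint\varrho^2|w|^2\lea\cE/k$.

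\emph{Step 1: waves which are fast in $x$.} By Lemma \ref{dens}, $|\nabla\varrho^2|\les\sigma$. Hence $\sup_y\varrho^2\les\bar\sigma:=\int\sigma\,dy$. This is a density on the line with current $O(m\bar\sigma)$, and $\bar\sigma\les\phi_{k/8}*\bar\sigma$. Lemma \ref{Tx}, applied to $U_y(-t)w$ with $b=\Delta=k/8$, handles the parts of $w$ with $\pm\xi\ge k/4$. From now on $w$ has spectrum in $|\xi|\le k/4$, so $k^2/8\le H_y\le4k^2$ on $w$.

\emph{Step 2: decomposition of the weight.} Extend $\varrho$ and $\sigma$ as constants in time on each side of $J$, with zero currents and sources. Then $\iint\varrho^3\lea\cE$ still holds on a bounded neighbourhood of $J$. For dyadic $\lambda\ge1$, let $A_\lambda$ be convolution with $\lambda^4\chi(\lambda^2t,\lambda\bx)$, where $\chi\ge0$ is smooth, supported in $(-1,1)^3$ and of integral one. Let $B_\lambda$ be averaging over the box $|t|\le4\lambda^{-2}$, $|x|,|y|\le2\lambda^{-1}$.

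The kernel of $A_\lambda-A_{\lambda/2}$ has mean zero, so it is the space-time divergence of a field supported in this box. By Lemma \ref{dens}(c),
\[
|(A_\lambda-A_{\lambda/2})\varrho|\les\lambda^{-1}B_\lambda\big((\varrho\sigma)^{1/2}\big)+\lambda^{-2}B_\lambda(\tilde\Phi*|r_0|).
\]
The left side is also $O(B_\lambda\varrho)$. Multiplying the two bounds, we find that its square is $O(W_\lambda+W_\lambda')$, where
\[
W_\lambda=\lambda^{-1}\big(B_\lambda(\varrho^3)\,B_\lambda\sigma\big)^{1/2},\qquad W_\lambda'=\|\varrho\|_{L^\infty}\lambda^{-2}B_\lambda(\tilde\Phi*|r_0|).
\]
Where $\la y\ra\sim\lambda$, Lemma \ref{dens}(b) also gives $(A_\lambda\varrho)^2\les W_\lambda$. We telescope from the least dyadic $\lambda\ge\max(1,|y|)$ and obtain
\[
\varrho\les\sum_{\lambda\ge1}1_{|y|\le\lambda}(W_\lambda+W_\lambda')^{1/2}.
\]
So it suffices to prove
\begin{equation}\label{goal}
\int_J\int_{|y|\le\lambda}(W_\lambda+W_\lambda')|w|^2\lea\frac{\cE}{\max(k,\lambda)} .
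\end{equation}

The contribution of $W_\lambda'$ is
\[
\lea\frac{\cE^2}{N^2}\sup_{t_0,\bx_0}\int_{|t-t_0|\le4\lambda^{-2}}\int_{|y|\le\lambda}\tilde\Phi(\bx-\bx_0)|w|^2 .
\]
The supremum is always $O(n^2/\lambda^2)$. For $\lambda\le ck$ it is also $O(n/k)$, by Lemma \ref{Ty} for the time-independent density $n^2\la n(y-y_0)\ra^{-20}$. This is enough for \eqref{goal}.

Let $W=1_J1_{|y|\le\lambda}W_\lambda$. By Cauchy--Schwarz and Lemma \ref{dens},
\begin{equation}\label{Wn}
W\les\lambda^{-1}B_\lambda\sigma,\qquad\|W\|_{L^2L^1}+\|W\|_{L^\infty L^1}+n^{-2}\|W\|_{L^\infty}\lea\cE/\lambda .
\end{equation}
Consider the operator on space-time $L^2$ with kernel $W(t)^{1/2}U(t-t')W(t')^{1/2}$. By \eqref{disp} and \eqref{HLS} with $q=4$, its part $|t-t'|\ge1$ has norm $O(\|W\|_{L^2L^1})$. Its part $|t-t'|\le1$ has norm $\lea\frac\cE\lambda\int_0^1\min(n^2,t^{-1})\,dt$. This proves \eqref{goal} for $\lambda\ge k^{1-2\eps}$. From now on $\lambda<k^{1-2\eps}$.

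\emph{Step 3: a single crossing.} Let $\Lambda=k^\eps\lambda$. Tile the $x$ axis by intervals $Q$ of length $\Lambda$. Tile the time axis by intervals $I$ of a length $d\sim\Lambda/k$ which divides $\pi/2$. Let $\Pi=\beta(H_y/k^2)$, where $\beta\in C_c^\infty((\frac1{16},8))$ is real and equals one on $[\frac18,4]$. Define
\[
\mu(I,Q)=\sup_{\|g\|_\cH=1}\int_I\int_Q\int_\R W\,|U_y(t)\Pi g|^2\,dy\,dx\,dt,\qquad\mu(I)=\sum_Q\mu(I,Q).
\]
Let $\chi_Q\ge1_Q$ be a bump function adapted to $3Q$, and put $\sigma_Q=\int\chi_QB_\lambda\sigma\,dx$. This is a density on $I\times\R_y$ whose source includes the flux in the $x$ direction. Thus
\[
\sum_Q[\sigma_Q]\les(1+md/\Lambda)[\sigma]\lea\cE .
\]
Put $q=1_I1_{|y|\le\lambda}|U_y(t)\Pi g|^2$. Apply Lemma \ref{Ty} to $\sigma_Q$, and to the time-independent densities $\lambda\la\lambda(y-y_0)\ra^{-2}$. We get
\[
\iiint_{x\in Q}q\,B_\lambda\sigma\les[\sigma_Q]/k,\qquad B_\lambda q\les\lambda^2/k .
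\]
The first bound and \eqref{Wn} give $\mu(I,Q)\les[\sigma_Q]/(\lambda k)$. Both bounds and Cauchy--Schwarz give
\[
\mu(I,Q)\les k^{-1}[\sigma_Q]^{1/2}\Big(\int_{I+[-4,4]}\int_{3Q\times\R}\varrho^3\Big)^{1/2}.
\]
We sum over $Q$, and recall that $\mu(I)=0$ unless $I$ meets $J$. This gives
\begin{equation}\label{mu}
\mu(I)\lea\frac\cE{\lambda k},\qquad\Big(\sum_{a\in\Z}\mu(I+\tfrac\pi2a)^2\Big)^{1/2}\lea\frac\cE k .
\end{equation}

\emph{Step 4: summing the crossings.} Let $\mathsf T=W^{1/2}U(t)\varphi(|D_x|/k)\Pi$. We must show that $\|\mathsf T\mathsf T^*\|\lea\cE/k$. Write $\mathsf T_I=1_I\mathsf T$ and $\mathsf T_{I,Q}=1_{I\times Q}\mathsf T$. We divide the blocks $\mathsf T_I\mathsf T_{I'}^*$, where $I=I'+\tau_0$, into three classes.

(i) $|\tau_0|\le d$. By \eqref{Wn}, $\sup_xW\les\int B_\lambda\sigma\,dx$. So Lemma \ref{Ty} gives $\|\mathsf T_I\|^2\lea\cE/k$, which handles these blocks.

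(ii) $\operatorname{dist}(\tau_0,\frac\pi2\Z)\ge2d$. Then $\tau=t-t'$ satisfies $|\sin2\tau|\gtrsim d$. Up to a bounded factor, the kernel of $U_y(\tau)$ is
\[
|\sin2\tau|^{-1/2}\exp\Big(i\,\frac{(y^2+y'^2)\cos2\tau-2yy'}{2\sin2\tau}\Big).
\]
Fix $|y'|\le\lambda$ and split this function of $y$ with the cutoff $\varphi(|y|/2\lambda)$. On the inner piece each application of $H_y$ costs $O(k^{2-2\eps})$, so $\Pi^2$ maps that piece to $O(k^{-A})$. By \eqref{kernel}, $\Pi^2$ maps the outer piece to a function which is $O(k^{-A})$ on $|y|\le\lambda$. The kernel in $x$ is $O(|\tau|^{-1/2})$. By HLS, all these blocks together have norm $O(k^{-A}\|W\|_{L^2L^1})$.

(iii) $|\tau_0-\frac\pi2a|\le d$ for an integer $a\ne0$. For a function $\mathsf m$ on $(I\times Q)\times(I'\times Q')$, let $\mathcal K[\mathsf m]$ be the operator with kernel
\[
W(t,\bx)^{1/2}\,\mathsf m(t,x,t',x')\,\big(U_y(t-t')\Pi^2\big)(y,y')\,W(t',\bx')^{1/2}.
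\]
By the definition of $\mu$,
\[
\|\mathcal K[\mathsf m]\|\le\|\mathsf m\|_{\mathfrak A}\,\mu(I,Q)^{1/2}\mu(I',Q')^{1/2},
\]
where $\mathfrak A$ is the projective tensor product $C(I\times Q)\hat\otimes C(I'\times Q')$, a commutative Banach algebra. We have $\mathsf T_{I,Q}\mathsf T_{I',Q'}^*=\mathcal K[\mathsf m]$ with
\[
\mathsf m=\frac1{2\pi}\int e^{i\vartheta}\varphi(|\xi|/k)^2\,d\xi,\qquad\vartheta=(x-x')\xi-(t-t')\xi^2 .
\]
In $\mathfrak A$, the element $e^{i\vartheta}$ has norm one, and $\partial_\xi^2\vartheta=O(|a|)$. Moreover $\partial_\xi\vartheta=-\pi a(\xi-\xi_0)+O(\Lambda)$ for $|\xi|\le2k$, where $\xi_0$ depends only on $Q$, $Q'$ and $a$. So $\partial_\xi\vartheta$ is invertible for $|\xi-\xi_0|\ge|a|^{-1/2}+C\Lambda/|a|$, with inverse $O(|a|^{-1}|\xi-\xi_0|^{-1})$. Integrate by parts once on this region and estimate the rest trivially. We get $\|\mathsf m\|_{\mathfrak A}\les|a|^{-1/2}+\Lambda/|a|$. By Cauchy--Schwarz in $Q$ and $Q'$,
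\[
\|\mathsf T_I\mathsf T_{I'}^*\|\les\Big(|a|^{-1/2}+\frac\Lambda{|a|}1_{|a|\le\Lambda^2}\Big)\mu(I)^{1/2}\mu(I')^{1/2}.
\]
By Schur's test and the first bound in \eqref{mu}, the second term contributes $\lea\cE/k$. For the first term, group the intervals $I$ into classes modulo $\pi/2$. Each class interacts with only three classes. For each such pair of classes, the discrete HLS inequality $\ell^{4/3}\to\ell^4$ and the second bound in \eqref{mu} give $\lea\cE/k$. This proves \eqref{goal}.
\end{proof}

\section{Long-time Strichartz estimate and proof of Theorem \ref{Thm1}}\label{sec:long}
\subsection{The induction step}
\begin{proposition}\label{step}
Assume \eqref{boot}. Let $n'=K^3n\le N$, and let $J=[t_0,t_1]$ satisfy $\cX_n(J)\le1$. Then
\[
\cX_{n'}(J)\lea N^{-\gamma},\qquad\sup_{t\in J}\|P_{>n'}(u(t)-U(t-t_0)u(t_0))\|_{\Sigma^s}\lea N^{-\gamma/2}.
\]
\end{proposition}
\begin{proof}
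Let $V=(z^*)^4$ and $w=u-z$. Then $\|w\|_{L^4L^\infty}^4\les N^{-\gamma}$. For dyadic $k\ge n'$ put $\kappa_k=k^{-\gamma+C\eps}$ with $C$ large, and
\[
\|f\|_{Y_k}=\|f\|_{L^\infty L^2}+k^{-1/2}\|f\|_{L^4L^\infty}+\kappa_k^{-1/2}\|V^{1/2}f\|_{L^2}.
\]
We claim that if $(i\partial_t-H)f=G_1+G_2$ on $J$, then
\begin{equation}\label{lin}
\|P_kf\|_{Y_k}\les\|P_kf(t_0)\|_2+\|P_kG_1\|_{L^1L^2}+\kappa_k^{1/2}\|V^{-1/2}G_2\|_{L^2}.
\end{equation}
For the data and $G_1$, use Proposition \ref{smooth}, the $L^4_tL^\infty_x\cH$ estimate and Bernstein's inequality in $y$. For $G_2$, the dual of Proposition \ref{smooth} and the Christ--Kiselev lemma \cite{ChK} give the first two norms. For the third norm, use \eqref{crude} to divide $J$ into $k^{O(1)}$ intervals with $\|V\|_{L^1L^\infty}\le1/k$. The diagonal blocks of the retarded operator $V^{1/2}U(t-t')P_kV^{1/2}$ then have norm $O(1/k)$. Triangular truncation of the block matrix costs a factor $O(\log k)$, which $\kappa_k$ absorbs. This proves \eqref{lin}.

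Write $F(u)=F(w)+G(w)$, where $G(w)=F(z+w)-F(w)$. By \eqref{conseq},
\[
\|F(w)\|_{L^1\Sigma^s}\lea N^{-\gamma}.
\]
Let $k_-\sim k^{1-\eps}$ be dyadic, so that $k_-\ge2m$, and put $w'=P_{\le k_-}w$. By \eqref{product} and \eqref{crude}, $\|P_kG(w')\|_{L^1L^2}\les k^{-10}$. Every monomial of $G$ contains $z$ or $\bar z$, so
\[
|G(w)-G(w')|\les|P_{>k_-}u|\big(|z|^4+|z|\|w\|_\infty^3\big)\les|P_{>k_-}u|\big(k^{6\eps}V+k^{-2\eps}\|w\|_\infty^4\big).
\]

Let $\mathcal A=\sup_{k\ge n'}k^s\|P_ku\|_{Y_k}$, which is finite because $u$ is smooth. Using \eqref{omega} for the frequencies below $n'$, we have
\[
\|V^{1/2}P_{>k_-}u\|_{L^2}\lea k_-^{-s}(1+\mathcal A),\qquad\|P_{>k_-}u\|_{L^\infty L^2}\lea k_-^{-s}.
\]
By \eqref{lin}, the contribution of $G(w)$ to $k^s\|P_ku\|_{Y_k}$ is therefore
\begin{equation}\label{Gk}
\lea k^{-\eps}N^{-\gamma}+k^{7\eps}\kappa_k^{1/2}(1+\mathcal A).
\end{equation}
Thus $\mathcal A\lea1+N^{-\gamma/2}\mathcal A$, and so $\mathcal A\lea1$. Summing \eqref{Gk} over $k$ and adding the bound for $F(w)$ gives the second conclusion.

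From $\mathcal A\lea1$ we also get $\|P_{>n'}u\|_{L^4L^\infty}\lea N^{-\gamma/2}$ and $\|V^{1/2}P_{>n'}u\|_{L^2}\lea N^{-s-\gamma/2}$. Since $(P_{\le n'}u)^*\les z^*+\|w\|_\infty$, the first conclusion follows.
\end{proof}

\subsection{The proof of Theorem \ref{Thm1}}
Let $s<1$, let $u$ be smooth, and put $D=2+\|u_0\|_{\Sigma^s}$. Since $\|f\|_6^6\les\|f\|_4^4\|\nabla f\|_2^2$, we have $E(P_{\le N}u_0)\les D^6\cE$. We take $K=C(M,s)D^{C}$ large, so that \eqref{boot} holds for small $T$. We now show that \eqref{boot} implies the same bounds with $K/2$ in place of $K$.

Divide $[0,T]$ into at most $1+\cX_n([0,T])$ intervals with $\cX_n\le1$. Proposition \ref{step} gives, for small $\eps$,
\[
\cX_{K^3n}([0,T])\le N^{-3\gamma/4}\big(1+\cX_n([0,T])\big).
\]
By \eqref{crude}, $\cX_n([0,T])\le N^{C_0+3}$ for every $n$. We start the recursion at $n=K^{-1-3j_0}N$, where $j_0$ is large in terms of $C_0$ and $\gamma$. This fixes $C_1=1+3j_0$, and $\eps$ is chosen afterwards. We obtain
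\[
\cX_n([0,T])\le N^{-\gamma/2}\quad\text{for }n=N/K^4\text{ and }n=N/K .
\]
Now let $z=P_{\le N}u$ and $w=P_{>N}u$. Apply \eqref{laws} and Lemma \ref{flux} with $n=N/K$ and $g=1$, and Proposition \ref{step} with $n=N/K^4$. On $[0,T]$ we get
\begin{equation}\label{improved}
E(z)\les D^6\cE,\qquad\|w\|_{\Sigma^s}\le2D,\qquad\|w\|_{L^4L^\infty}\le1 .
\end{equation}

It remains to improve the $L^6$ bound. Put $\rho=\|u\|_{L^2_y}^2$ and $q=\|u\|_{L^6_y}^6$. The function $\sgn*\rho$ is bounded and has variation at most $2M$. So it is a multiplier on $H^{1-r}(\R;\cH)$ for $r=\frac12+\frac\eps4$. By Lemma \ref{Mor} and \eqref{improved},
\[
\int_0^T\!\int\rho q\,dx\,dt\les\sup_t\|u\|_{H^r}^2\les D^CK^{1/4}\cE^{1/2}.
\]
Splitting $u$ at a frequency in $y$ and optimizing gives $q\les\rho^2\|\partial_yz\|_{L^2_y}^2+\|w\|_{L^6_y}^6$. Where the first term dominates, $q\les(\rho q)^{2/3}\|\partial_yz\|_{L^2_y}^{2/3}$. By H\"older's inequality in $x$,
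\begin{equation}\label{nine}
\|u\|_6^9\les\|\partial_yz\|_2\int\rho q\,dx+\|w\|_6^9,\qquad\|w\|_6^9\le\|w\|_\infty^4\|w\|_{10/3}^5 .
\end{equation}
Theorem \ref{L6} now gives $\|u\|_{L^6([0,T])}^6\les D^CK^{1/4}\cE$. Together with \eqref{improved}, this improves \eqref{boot}.

By continuity, \eqref{boot} and \eqref{crude} hold for every $T$. With time reversal this is \eqref{poly} for smooth solutions. For general $u_0\in\Sigma^s$ we approximate by $P_{\le n}u_0$. Lemma \ref{lwp} then gives the global solution, its uniqueness, the Lipschitz bound and scattering. For $s\ge1$ we use the case $s=\frac34$ and Lemma \ref{lwp}.

Finally, the argument for \eqref{nine} with $z=u$ and $w=0$, combined with $|\mathcal I|\les M^{3/2}E(u)^{1/2}$, gives $\|u\|_{L^9L^6}^9\les_ME(u)$. So \eqref{linE} follows from Theorem \ref{L6}. \qed

\section{The (DCR) system and the proof of Theorem \ref{Thm2}}\label{sec:DCR}
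In this section functions take values in $\cH$, whose norm is written $|\cdot|$. Constants may depend on the mass bound $M$.

\subsection{Local theory and setting}
By the $L^6$ estimate for $U_y$, $\cF$ comes from a bounded real $5$-linear map on $\cH$. So the usual mass-critical local theory holds in $C_tL^2\cap L^6$. A solution exists on any interval where the free evolution is small in $L^6$, the mass is conserved, and a finite $L^6$ norm implies continuation and scattering.

We have $\cF(f)=\cV(f)f$, where
\[
\cV(f)=\frac1\pi\int_0^\pi U_y(-\theta)\,|U_y(\theta)f(y)|^4\,U_y(\theta)\,d\theta
\]
is self-adjoint, quartic in $f$, and invariant under $f\mapsto e^{i\alpha}f$.

Let $Q_b=\varphi(|D_x|/b)$ and $\|v\|_*=\|\min(|D_x|,1)v\|_2$. For a solution $v$ on $[0,T]$ put
\[
z=Q_1v,\qquad w=v-z,\qquad\ell=Q_{1/100}v,\qquad h=v-\ell .
\]
Here $f^*(x)=\sup_{x'}\la x-x'\ra^{-1}|f(x')|$. If $f$ has spectrum in $[-2,2]$, then $(f^*)^2\les\la x\ra^{-2}*|f|^2$. With $\Theta$ the quantity attached to $z$ in Section \ref{sec:pre}, define
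\[
X(J)^2=\int_J\!\int|h|^2(z^*)^4+|h|^6,\qquad Z(J)^2=\int_J\!\int\Theta^2 .
\]
We omit $J$ when it is $[0,T]$. Phase invariance gives $|\partial_x|z|^2|\le2\Theta$ and $\|\partial_x\cV(z)\|\les|z|^2\Theta$. Hence
\begin{equation}\label{Z}
\|z\|_\infty^3\les\|\Theta\|_2,\qquad\|\partial_x\cV(z)\|_2\les\|\Theta\|_2^{5/3},\qquad\|z\|_{L^8(J)}^8+\|z\|_{L^{10}(J)}^{10}\les Z(J)^2 .
\end{equation}
In the next two lemmas we assume that, for some small $\delta$,
\begin{equation}\label{boot2}
\sup_{[0,T]}\|v\|_*\le\delta,\qquad X\le\delta .
\end{equation}

\subsection{Frequency-localized energy and Morawetz estimates}
\begin{lemma}\label{DCRen}
Under \eqref{boot2}, $\sup_{[0,T]}\|v\|_*^2\les\|v(0)\|_*^2+X^2$ and $Z^2\les\delta$.
\end{lemma}
\begin{proof}
The function $z$ solves \eqref{DCR} with the error
\[
R=Q_1\cF(v)-\cF(z)=Q_1(\cF(v)-\cF(\ell))-(\cF(z)-\cF(\ell)).
\]
Let $\zeta(z)$ be $z$, $\partial_xz$, $\partial_x^2z$ or $\cF(z)$, and let $g$ be scalar with spectrum in $[-\frac1{100},\frac1{100}]$. We claim that
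\begin{equation}\label{flux2}
\int_0^T\Big|\int g\,\la R,\zeta(z)\ra\,dx\Big|\,dt\les\|g\|_{L^\infty}X^2 .
\end{equation}
Every term of $\la R,\zeta(z)-\zeta(\ell)\ra$ contains two factors $h$. In the pairing with $g\zeta(\ell)$, Fourier supports allow us to replace $R$ by
\[
R'=\cF(v)-\cF(z)-\cF'(\ell)w=O\big(|w|(|h|+|z-\ell|)(z^*+|h|)^3\big),
\]
which also contains two such factors, as $w=(1-Q_1)h$ and $z-\ell=Q_1h$. All the multipliers involved are convolutions with rapidly decaying measures, and $z^*(x)\les\la x-x'\ra z^*(x')$. So H\"older's inequality gives \eqref{flux2}.

The functional $\int\frac12|\partial_xz|^2+\cP(z)+|w|^2$ is comparable to $\|v\|_*^2$. Its time derivative is
\[
\im\int\la R,-\partial_x^2z+\cF(z)\ra+2\im\int\la\cF(v)-\cF(\ell),(1-Q_1)w\ra .
\]
This is $O(X^2)$ in $L^1_t$, which proves the first claim.

Now apply Lemma \ref{Mor} to $z$. We have $|\mathcal I|\les\delta$. Each of the three weights $g$ in the error term satisfies $|g|\les1$ and $|\partial_xg|\les(z^*)^2$. The part $Q_{1/200}g$ is covered by \eqref{flux2}. The rest of $g$ is $O((z^*)^2)$, and by \eqref{Z} it contributes
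\[
\les\iint|h|(z^*)^7+|h|^5(z^*)^3\les XZ+X^2 .
\]
Hence $Z^2\les\delta+X^2+XZ$.
\end{proof}

\subsection{Long-time Strichartz estimate}
\begin{lemma}\label{DCRlong}
If \eqref{boot2} holds and $\delta$ is small in terms of $M$, then $X^2\les\delta^{14/5}$.
\end{lemma}
\begin{proof}
Let $b_0=\frac1{400}$ and $b_0\le b<b+\Delta\le4b_0$. Choose smooth multipliers whose transitions occur at scale $\Delta$, as follows. The symbol of $\tilde Q$ is $1$ for $|\xi|\le b$ and $0$ for $|\xi|\ge b+\Delta/4$. The symbol of $Q^\pm$ is $1$ for $\pm\xi\ge b+\Delta$ and $0$ for $\pm\xi\le b+3\Delta/4$. Put $\tilde\ell=\tilde Qv$, $f_\pm=Q^\pm v$ and $f=f_++f_-$.

Let $\eta$ be small and $C_2$ large, depending on $M$. Let $J$ be an interval with
\begin{equation}\label{J}
\|1_{|D_x|>b}v\|_{L^6(J)}\le\eta,\qquad Z(J)^2\le\Delta^{C_2}\delta^{6/5},\qquad X(J)^2\le\Delta^{C_2}.
\end{equation}
We claim that
\begin{equation}\label{claim}
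Y_1:=\sum_\pm\|f_\pm\|_{L^6(J)}\les\delta,\qquad Y_2:=\sum_\pm\|\tilde\ell^*f_\pm\|_{L^2(J)}\les\Delta^{-C}\delta .
\end{equation}

Let $Q$ be one of the three multipliers. The functions $z$ and $\cV(z)z$ have bounded spectrum, so in $[Q,\cV(z)]z$ we may truncate the symbol of $Q$ smoothly. The mean value theorem, \eqref{Z} and Bernstein's inequality give
\begin{equation}\label{comm}
\|[Q,\cV(z)]z\|_{6/5}\les\|[Q,\cV(z)]z\|_1\les\Delta^{-C}\|\Theta\|_2^{5/3}.
\end{equation}

By \eqref{speed}, $\sigma=\phi_{\Delta/4}*|\tilde\ell|^2$ is a density with $|j|\le2(b+3\Delta/8)\sigma$. The operator $\cV(z)$ is self-adjoint and $\tilde Q(\cF'(\ell)w)=0$. So the source of $\sigma$ is
\[
2\phi_{\Delta/4}*\im\big\la[\tilde Q,\cV(z)]z+\tilde QR',\tilde\ell\big\ra .
\]
Its $L^1$ norm is $\les\Delta^{-C}(Z(J)^2+X(J)^2)$, so $[\sigma]\les1$. Apply Lemma \ref{Tx} to the translates of $\sigma$, and use $(\tilde\ell^*)^2\les\la x\ra^{-2}*|\tilde\ell|^2$. With $G_\pm=Q^\pm\cF(v)$, this gives
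\begin{equation}\label{Y2}
Y_2^2\les\Delta^{-C}\Big(\delta^2+\sum_\pm\int_J\!\int|f_\pm||G_\pm|\Big).
\end{equation}
It also gives $\|\tilde\ell^*S(t)g\|_{L^2(J)}\les\Delta^{-C}\|g\|_2$ for all $g$ with spectrum in $|\xi|\ge b+3\Delta/4$.

Next write
\[
G_\pm=[Q^\pm,\cV(z)]z+\cV(z)Q_1f_\pm+Q^\pm(\cF(v)-\cF(z)),
\]
and note that $w=(1-Q_1)f$. Let $\theta=\Delta^{C_2/2}$. We split according to whether $|\tilde\ell|^2\le\theta$. By \eqref{J} and \eqref{Z},
\[
|z|^4+|w|^4\les\theta|\tilde\ell|^2+W,\qquad\|W\|_{L^{3/2}(J)}\les\eta^4+(Z(J)^2/\theta)^{2/3}\les\eta^4 .
\]
The multipliers $Q_1$ and $Q^\pm$ have norm $O(\Delta^{-C})$ on $L^2((\tilde\ell^*)^{\pm2}dx)$. Together with \eqref{comm}, this gives $G_\pm=G_\pm'+G_\pm''$ with
\[
\|G_\pm'\|_{L^{6/5}}\les\delta+\eta^4Y_1,\qquad\|G_\pm''/\tilde\ell^*\|_{L^2}\les\Delta^{-C}\theta Y_2 .
\]
Now use the Strichartz estimate, the dual of the bound for free waves, the Christ--Kiselev lemma and \eqref{Y2}. We obtain
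\[
Y_1\les\delta+\eta^4Y_1+\Delta^{-C}\theta Y_2,\qquad Y_2^2\les\Delta^{-C}(\delta^2+Y_1^2+\theta Y_2^2).
\]
These inequalities imply \eqref{claim}.

Put $A(b)=\|1_{|D_x|>b}v\|_{L^6([0,T])}^6$, a bounded function of $b$. By Lemma \ref{DCRen}, we can divide $[0,T]$ into $O(A(b)+\Delta^{-C_2}\delta^{-1/5})$ intervals satisfying \eqref{J}. So \eqref{claim} gives
\[
A(b+\Delta)\les\delta^6A(b)+\Delta^{-C_2}\delta^{29/5}.
\]
Iterate this along the sequence $b_0(1+2^{-j})$, $j\ge0$. For small $\delta$ the resulting series converges, and $A(2b_0)\les\delta^{29/5}$.

Finally take $b=\Delta=2b_0$. Then $O(\delta^{-1/5})$ intervals suffice, and $h=(1-Q_{1/100})f$. So \eqref{claim} gives $\iint|h|^2(\tilde\ell^*)^2\les\delta^{9/5}$. Since $\|\tilde\ell\|_\infty^2\les\delta$ and $z^*\le\tilde\ell^*+(z-\tilde\ell)^*$, we conclude that $X^2\les\delta^{14/5}+A(2b_0)$.
\end{proof}

\subsection{The proof of Proposition \ref{tight} and Theorem \ref{Thm2}}
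Take $\delta$ to be a large multiple of $\|v(0)\|_*$. If $\|v(0)\|_*$ is small in terms of $M$, Lemmas \ref{DCRen} and \ref{DCRlong} strictly improve \eqref{boot2}. By continuity, $\|v(t)\|_*\les\|v(0)\|_*$ on the whole forward lifespan. By the Gagliardo--Nirenberg and Strichartz inequalities, $\|S(t)f\|_{L^6([0,1])}\les\|f\|_*^{1/3}$. So such a solution exists for all $t\ge0$, and its $L^6$ norm is at most $1$ on every unit interval.

For a tight sequence of data, one rescaling makes all the norms $\|\cdot\|_*$ small. Therefore
\begin{equation}\label{compact}
\text{solutions with tight data are uniformly bounded in }L^6([0,T])\text{ for each }T<\infty .
\end{equation}

Tightness is preserved by the free and Duhamel operators, by $\cF$, by restriction to $n$-dependent time intervals, and by uniform limits. Picard iteration on a bounded number of intervals then shows the following. If $S(-\tau_n)v_n(\tau_n)$ is tight and $\|v_n\|_{L^6([\tau_n,\tau_n'))}$ is bounded, then $v_n1_{[\tau_n,\tau_n')}$ is tight. When $\tau_n'<\infty$, so is $S(-\tau_n')v_n(\tau_n')$. Thus in Proposition \ref{tight} only the boundedness of $v_n$ remains to be proved.

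By tightness, there is $\tau_0$ such that $S(t)\phi_n$ is uniformly small in $L^6(|t|\ge\tau_0)$. The local theory then reduces us to the case $|\tau_n|\le\tau_0$, and a time translation to the case $\tau_n=0$. By \eqref{compact}, $v_n$ is bounded in $L^6([0,1])$ and $v_n(1)$ is tight. The pseudoconformal transform
\[
\tilde v_n(t,x)=|t|^{-1/2}e^{ix^2/4t}\,v_n(-1/t,x/t)
\]
solves \eqref{DCR}, because $\cF(cf)=|c|^4c\,\cF(f)$ for scalars $c$. Its data at $t=-1$ are tight. So \eqref{compact} bounds $\|\tilde v_n\|_{L^6([-1,0))}=\|v_n\|_{L^6([1,\infty))}$. This proves Proposition \ref{tight}. Theorem \ref{Thm2} follows by taking a constant sequence and reversing time. \qed

\end{document}
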